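\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathcal{H}_{\e}}
\newcommand{\ho}{\mathcal{H}_{0}}
\newcommand{\Se}{\mathbb{S}_{\e}}
\newcommand{\W}{\mathcal{W}_{\e}}
\newcommand{\2}{2^{*}_{s}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\bary}{bar}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Many semiclassical states for fractional magnetic NLS equations]
{Arbitrarily many semiclassical states for\\ fractional magnetic NLS equations}
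\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of geometrically distinct solutions of a fractional magnetic Schr\"odinger equation which are trapped in a potential well tends to infinity in the semiclassical limit, whatever the topology of the well. The nonlinearity is merely continuous and of Berestycki--Lions type. The potentials are of class $C^1$, and the electric one increases across the boundary of the well. For merely continuous potentials and monotone superlinear nonlinearities we obtain the category bound, as well as arbitrarily many solutions for all values of a coupling constant outside a set of vanishing measure. The proofs rely on penalization, on minimax solutions which are stationary under deformations of the domain, and on a change of gauge adapted to the function it acts on.
\end{abstract}

\maketitle

\section{Introduction}

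We are concerned with the number of solutions $u:\R^N\to\C$ of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^s_{A/\e}u+V(x)u=f(|u|^2)u\quad\text{in }\R^N
\end{equation}
for small $\e>0$, where $N\ge2$ and $s\in(0,1)$. The potentials $A:\R^N\to\R^N$ and $V:\R^N\to\R$ are always continuous, and $V$ has a well:
\begin{itemize}
\item[$(V_1)$] $V_*=\inf_{\R^N}V>0$;
\item[$(V_2)$] $V_0=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda$.
\end{itemize}
The case $V_0>V_*$ is allowed. We put $M=\{x\in\Lambda:V(x)=V_0\}$ and $M_\delta=\{x:\dist(x,M)\le\delta\}$. The nonlinearity satisfies conditions of the type introduced by Berestycki and Lions \cite{BL}:
\begin{itemize}
\item[$(f_1)$] $f\in C([0,\infty),\R)$ and $f(0)=0$;
\item[$(f_2)$] $|f(t)|\le C(1+t^{\frac{q-2}{2}})$ for some $q\in(2,\2)$, where $\2=\frac{2N}{N-2s}$;
\item[$(f_3)$] $F(t_0)>V_0t_0$ for some $t_0>0$, where $F(t)=\int_0^tf$.
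\end{itemize}
These five assumptions are in force throughout. At times we use a condition stronger than $(f_3)$:
\begin{itemize}
\item[$(f_4)$] $f$ is strictly increasing and unbounded.
\end{itemize}
The operator in \eqref{P} is the fractional magnetic Laplacian (see \cite{DS}),
\[
(-\Delta)^s_Au(x)=C(N,s)\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}2)}u(y)}{|x-y|^{N+2s}}\,dy,
\]
normalized so that its symbol is $|\xi|^{2s}$ when $A=0$. Since $e^{\imath\theta}u$ solves \eqref{P} together with $u$, one should count \emph{geometrically distinct} solutions, that is, solutions which do not differ by a constant phase. Solutions with different energies are geometrically distinct.

The known multiplicity results in a magnetic well measure the topology of $M$. For $s=1$, Alves, Figueiredo and Furtado \cite{AFF} found $\cat_{M_\delta}(M)$ solutions, and Cingolani, Jeanjean and Tanaka \cite{CJT} found $\mathrm{cupl}(M)+1$ solutions under Berestycki--Lions conditions, with $A\in C^1$. For $s<1$, Ambrosio and d'Avenia \cite{AD} obtained the category bound under a global condition on $V$. Our starting point is \cite[Theorem 1.1]{Amb}, where Ambrosio proves that \eqref{P} has $\cat_{M_\delta}(M)$ concentrating solutions if $N\ge3$, $A$ is H\"older continuous, $V_0=V_*$, and $f$ satisfies $(f_4)$ and the Ambrosetti--Rabinowitz condition. For $A=0$, Cingolani and Gallo \cite{CiG} reached the cup-length bound under $(f_1)$--$(f_3)$, with a H\"older condition on the nonlinearity when $s\le\frac12$. All these bounds are independent of $\e$, and they equal $1$ when $M$ is a point.

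More is known for power nonlinearities without magnetic field. Chen and Wang \cite{CW} for $s=1$, and Chen and Gou \cite{ChG} for $s<1$, obtained arbitrarily many solutions when $V$ is bounded, of class $C^1$, and satisfies
\begin{itemize}
\item[$(V_3)$] $\Lambda$ is of class $C^1$, $V$ is of class $C^1$ near $\partial\Lambda$, and its outer normal derivative is positive on $\partial\Lambda$.
\end{itemize}
The proof in \cite{ChG} rests on the $s$-harmonic extension, on a local Pohozaev identity, and on the a priori bounds provided by a power.

We show that unbounded multiplicity persists with a magnetic field and under $(f_1)$--$(f_3)$ alone. We use the condition
\begin{itemize}
\item[$(A_1)$] $A$ is of class $C^1$ and $DA$ is bounded,
\end{itemize}
which covers constant magnetic fields. Concentration is expressed by the estimate
\begin{equation}\label{decay}
|u(x)|\le C\sum_{i=1}^m\frac{\e^{N+2s}}{\e^{N+2s}+|x-x_i|^{N+2s}}\quad\text{a.e. in }\R^N,\qquad x_1,\dots,x_m\in\Lambda .
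\end{equation}

\begin{thm}\label{thm1}
Assume $(V_1)$--$(V_3)$, $(A_1)$, $(f_1)$--$(f_3)$, and one of the conditions
\[
\textup{(a)}\ \ V\in C^1(\Lambda),\qquad\qquad\textup{(b)}\ \ (f_4).
\]
Then for every $k\in\mathbb N$ there is $\e_k>0$ such that, for all $\e\in(0,\e_k)$, problem \eqref{P} has $k$ nontrivial solutions with pairwise different energies. They satisfy \eqref{decay} with $C$ and $m$ bounded independently of $\e$. In case \textup{(a)}, $\nabla V(x_i)\to0$ as $\e\to0$.
\end{thm}

By Sard's theorem, $(V_3)$ is superfluous for smooth wells.

\begin{cor}\label{cor1}
Assume $(V_1)$, $(V_2)$, $(A_1)$ and $(f_1)$--$(f_3)$. Suppose that $V\in C^N(\Lambda)$, or that $(f_4)$ holds and $V\in C^N(\Lambda\setminus M)$. Given $k\in\mathbb N$ and $\delta>0$, for all small $\e$ problem \eqref{P} has $k$ solutions as in Theorem \ref{thm1}, with $x_i\in M_\delta$.
\end{cor}

Our second theorem requires nothing but continuity of the potentials. Both of its parts apply to all the data admitted in \cite[Theorem 1.1]{Amb}.

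\begin{thm}\label{thm2}
Assume $(V_1)$, $(V_2)$, $(f_1)$, $(f_2)$ and $(f_4)$.
\begin{itemize}
\item[(i)] Let $\delta>0$. For all small $\e$, problem \eqref{P} has at least $\cat_{M_\delta}(M)$ geometrically distinct nontrivial solutions. They satisfy \eqref{decay} with $m=1$ and $C$ independent of $\e$. Moreover $V(x_1)\to V_0$, and $|u|<\frac12\|u\|_{L^\infty}$ a.e. outside $B_{C\e}(x_1)$.
\item[(ii)] Let $W\ge0$ be bounded and continuous, with $W=0$ on $M$ and $W>0$ on $\partial\Lambda$, and let $k\in\mathbb N$. There are sets $Z_\e\subset[0,1]$ with $|Z_\e|\to0$ such that, for small $\e$ and $\lambda\in[0,1]\setminus Z_\e$, problem \eqref{P} with $V+\lambda W$ in place of $V$ has $k$ nontrivial solutions with pairwise different energies. They satisfy \eqref{decay} with $C$ and $m$ bounded, and $W(x_i)\to0$ as $\e\to0$, uniformly in $\lambda$.
\end{itemize}
\end{thm}

Part (i) removes from Ambrosio's theorem the H\"older continuity of $A$, the condition $V_0=V_*$ and the Ambrosetti--Rabinowitz condition. In part (ii) one may take $W=\min\{|V-V_0|,1\}$. Then $\lambda$ measures the steepness of the well, and the points $x_i$ approach $M$. We do not know whether one can take $\lambda=0$ in (ii) for all continuous $V$ and $A$.

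Let us describe the proofs. We use the penalization of del Pino and Felmer \cite{DF}, with a smooth transition as in \cite{ChG}. As in \cite{CW,ChG}, concentration near $\partial\Lambda$ is excluded by a balance of forces. For continuous $f$ and small $s$, however, weak solutions are not known to satisfy Pohozaev identities. We therefore construct critical points which are also stationary under a large finite-dimensional family of diffeomorphisms. This extends the augmented functional of Jeanjean \cite{J}, which is built on dilations (see also \cite{HIT,CGT}). In the limit, polynomial interpolation splits stationarity into a Pohozaev identity and a balance of forces at each concentration point, and the magnetic terms disappear because the current is conserved. Bounds come from Struwe's monotonicity trick \cite{St}, applied to a penalization of the norm which the Pohozaev identity later shows to be inactive. The main new tool for Theorem \ref{thm2} is Lemma \ref{gauge}. It replaces the map $u\mapsto|u|$ of the diamagnetic inequality by an odd map, and so identifies the limits of all the higher minimax levels.

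Section 2 fixes the notation. The modified problem is introduced in Section 3 and compared with the limiting problem in Section 4. Its critical points are constructed in Section 5, and in Section 6 we show that they solve \eqref{P}.

\section{Preliminaries}

We write $|\cdot|_r$ for the norm of $L^r(\R^N)$, $V_\e=V(\e\,\cdot)$ and $\Lambda_\e=\Lambda/\e$. We take $\e\le1$, and constants are independent of $\e$ unless they carry it as a subscript. Set
\begin{gather*}
d\mu=\frac{C(N,s)}{2}\frac{dx\,dy}{|x-y|^{N+2s}},\qquad \Theta_\e(x,y)=(x-y)\cdot A\Big(\e\,\frac{x+y}2\Big),\\
D_\e u(x,y)=u(x)-e^{\imath\Theta_\e(x,y)}u(y),\qquad z_u(x,y)=\overline{u(x)}\,e^{\imath\Theta_\e(x,y)}u(y),\\
[u]_\e^2=\iint|D_\e u|^2d\mu,\qquad \|u\|_\e^2=[u]_\e^2+\int V_\e|u|^2dx .
\end{gather*}
Then $\h=\{u\in L^2(\R^N,\C):\|u\|_\e<\infty\}$ is a real Hilbert space, with scalar product $\langle\cdot,\cdot\rangle_\e$ and unit sphere $\Se$. We let $\ho=H^s(\R^N,\C)$, with $\|U\|_0^2=[U]^2+V_0|U|_2^2$ and $[U]^2=\iint|U(x)-U(y)|^2d\mu$. Pointwise,
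\begin{equation}\label{dia}
\big||u(x)|-|u(y)|\big|\le|D_\e u|,\qquad |u(x)-u(y)|\le|D_\e u|+|\Theta_\e||u(y)|,
\end{equation}
\begin{equation}\label{cur}
|\Im z_u|\le|u(x)|\min\{|D_\e u|,|u(y)|\}.
\end{equation}
The first inequality is the diamagnetic inequality of \cite{DS}. It gives $|u|_{\2}\le C[u]_\e$ and $|u|_r\le C\|u\|_\e$ for $r\in[2,\2]$. By the second one, $\h$ embeds compactly in $L^r_{loc}$ for $r<\2$.

For $K>0$ we have $\iint\min\{K|x-y|,1\}^2|u(y)|^2d\mu=CK^{2s}|u|_2^2$. Hence $\chi u\in\h$ if $u\in\h$ and $\chi$ is real, bounded and Lipschitz. Expanding the products, we find
\begin{equation}\label{cons}
\langle u,\imath\chi u\rangle_\e=\iint(\chi(y)-\chi(x))\,\Im z_u\,d\mu
\end{equation}
and, if $0\le\chi\le1$, the usual localization formula
\begin{equation}\label{ims}
\big|\|\chi u\|_\e^2-\langle u,\chi^2u\rangle_\e\big|=\Big|\iint(\chi(x)-\chi(y))^2\,\Re z_u\,d\mu\Big|\le C\,\mathrm{Lip}(\chi)^{2s}|u|_2^2 .
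\end{equation}
If two real phases satisfy $|\Theta-\Theta'|\le\omega|x-y|$ whenever $u(y)\ne0$ and $|x-y|\le L$, then
\begin{equation}\label{phase}
\big\|(e^{\imath\Theta}-e^{\imath\Theta'})u(y)\big\|_{L^2(\mu)}\le C(\omega L^{1-s}+L^{-s})|u|_2 .
\end{equation}
We need Lions' vanishing lemma in a quantitative form.

\begin{lem}\label{lions}
There are $C>0$ and $\vartheta\in(0,\frac{q-2}2)$ such that, for $u\in\h$ and measurable $\Omega\subset\R^N$,
\[
\int_\Omega|u|^q\le C\Big(\sup_Q\int_{Q\cap\Omega}|u|^2\Big)^{\vartheta}\|u\|_\e^{q-2\vartheta},
\]
where $Q$ ranges over the unit cubes with vertices in $\mathbb Z^N$. The same holds in $\ho$.
\end{lem}
\begin{proof}
The left side is at most $\sup_Q\|u\|_{L^q(Q\cap\Omega)}^{q-2}\sum_Q\|u\|^2_{L^q(Q)}$. The sum is at most $C\|u\|_\e^2$ by the Sobolev inequality on $Q$ and \eqref{dia}. Interpolate the first factor between $L^2$ and $L^{\2}$.
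\end{proof}

Finally we recall two deformation lemmas.

\smallskip\noindent
\textbf{(D1)} \cite[Lemmas 2.3 and 3.1]{W}. Let $S$ be a subset of a Banach space, $c\in\R$, $e>0$, and let $\mathcal J$ be $C^1$ on an open set containing $S'=\{\dist(\cdot,S)\le2\sqrt e\}$. Suppose that $\|\mathcal J'\|\ge8\sqrt e$ on $S'\cap\{|\mathcal J-c|\le2e\}$. Then there is a continuous map which is the identity outside this last set, moves points by at most $\sqrt e$, does not increase $\mathcal J$, and sends $S\cap\{\mathcal J\le c+e\}$ into $\{\mathcal J\le c-e\}$. It can be chosen to commute with a given linear isometric involution preserving $\mathcal J$ and $S$.

\smallskip\noindent
\textbf{(D2)} \cite[Section II.3]{St}. Let $\Psi$ be an even $C^1$ function on a symmetric open subset of a Hilbert sphere, with complete sublevel sets and satisfying the Palais--Smale condition. Let $\mathcal U$ be an open set containing the critical points at level $c$. Then there are an arbitrarily small $e>0$ and an odd deformation, starting at the identity and not increasing $\Psi$, whose final map sends $\{\Psi<c+e\}\setminus\mathcal U$ into $\{\Psi<c-e\}$, and $\{\Psi<c+e\}$ into $\{\Psi<c-e\}\cup\mathcal U$.

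\section{Variational setting and the penalized problem}

After the rescaling $x\mapsto\e x$, weak solutions of \eqref{P} are the critical points in $\h$ of the energy $\frac12\|u\|_\e^2-\frac12\int F(|u|^2)$. Let $\kappa=V_*/4$, and take $a>0$ with $f\le\kappa$ on $[0,a^2]$. Fix a continuous $w:\R^N\to[0,1]$ with $w=1$ outside $\Lambda$ and $w=0$ near $M$; it will be specified later. Put $E(t)=\int_0^t(f-\kappa)_+$ and
\[
g(x,t)=f(t)-w(x)(f(t)-\kappa)_+,\qquad G(x,t)=F(t)-w(x)E(t).
\]
Then $G\le F$. We have $g=f$ and $G=F$ if $w(x)=0$ or $t\le a^2$, and
\begin{equation}\label{g}
(g(x,t)-\kappa)_+=(1-w(x))(f(t)-\kappa)_+\le C(1-w(x))\,t^{\frac{q-2}2}\,1_{\{t>a^2\}} .
\end{equation}
Let $\W(u)=\frac12\int W(\e x)|u|^2$, where $W=0$ except in the proof of Theorem \ref{thm2}(ii). In this section $J$ is any of the $C^1$ functionals
\begin{equation}\label{J}
J(u)=\frac12\|u\|_\e^2+\lambda\W(u)-\frac\tau2\int G(\e x,|u|^2)\,dx,\qquad \tau\in[\tfrac12,1],\ \lambda\in[0,1],
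\end{equation}
and the constants do not depend on $\tau$ or $\lambda$. We write $J_\e^\tau$ if $\lambda=0$, $J_{\e,\lambda}$ if $\tau=1$, and $J_\e$ if both hold. By \eqref{g},
\begin{equation}\label{low}
J(u)\ge\frac38\|u\|_\e^2-C\int(1-w(\e x))|u|^q\,dx .
\end{equation}
The next lemma provides a linking geometry whose dimension does not depend on $\e$, although $\Lambda_\e$ expands.

\begin{lem}\label{odd}
For every $\alpha>0$ there is $n\in\mathbb N$ with the following property. For each $\e$ there is an odd, continuous, positively homogeneous map $\Xi:\h\to\C^n$ such that
\[
J(u)\ge\tfrac14\|u\|_\e^2\quad\text{whenever}\quad\Xi(u)=0,\ \ \|u\|_\e^2\le4\alpha .
\]
\end{lem}
\begin{proof}
Let $1/h\in\mathbb N$, and let $Q_1,Q_2,\dots$ be the finitely many cubes of the grid $h\mathbb Z^N$ which meet $\Lambda_\e$. Put $a_i(u)=h^{-N/2}\int_{Q_i}u$. Since $|\Theta_\e|\le C|x-y|$ on $Q_i\times Q_i$, \eqref{dia} gives
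\[
\sum_i\Big(\int_{Q_i}|u|^2-|a_i(u)|^2\Big)=\frac1{2h^N}\sum_i\iint_{Q_i\times Q_i}|u(x)-u(y)|^2dx\,dy\le Ch^{2s}\|u\|_\e^2 .
\]
If $|a_i(u)|\le\sigma\|u\|_\e$ for all $i$, Lemma \ref{lions} therefore yields $\int_{\Lambda_\e}|u|^q\le C(h^{-N}\sigma^2+h^{2s})^\vartheta\|u\|_\e^q$. By \eqref{low} we can fix $h$ and then $\sigma$, depending only on $\alpha$, so that $J(u)\ge\frac14\|u\|_\e^2$ for all such $u$ with $\|u\|_\e^2\le4\alpha$.

Let $b_i(u)=(|a_i(u)|-\sigma\|u\|_\e)_+\,a_i(u)/|a_i(u)|$, with $b_i(u)=0$ if $a_i(u)=0$. As $\sum|a_i(u)|^2\le\|u\|_\e^2/V_*$, at most $n=\lceil1/(V_*\sigma^2)\rceil$ of these numbers are nonzero. Define $\Xi(u)=\big(\sum_i i^{\,j}b_i(u)\big)_{j=0}^{n-1}$. By Vandermonde's determinant, $\Xi(u)=0$ forces $b_i(u)=0$ for all $i$.
\end{proof}

\begin{lem}\label{PS}
Every bounded Palais--Smale sequence of $J$ has a convergent subsequence.
\end{lem}
\begin{proof}
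The argument is a variant of \cite[Lemma 3.3]{Amb}. We may assume that $u_j\to u$ weakly, in $L^q_{loc}$ and a.e. Then $J'(u)u=\lim J'(u_j)u=0$. The form $\mathcal Q(u)=\|u\|_\e^2+2\lambda\W(u)-\kappa|u|_2^2$ is the square of an equivalent Hilbert norm. With $g_j=g(\e x,|u_j|^2)$,
\[
\mathcal Q(u_j)+\int(\kappa-\tau g_j)_+|u_j|^2=\int_{\Lambda_\e}(\tau g_j-\kappa)_+|u_j|^2+o(1).
\]
The same identity holds for $u$ without the error. The right side converges to its value at $u$, and Fatou's lemma applies to the integral on the left. So $\limsup\mathcal Q(u_j)\le\mathcal Q(u)$, and $u_j\to u$.
\end{proof}

\begin{lem}\label{ray}
Assume $(f_4)$. For every $\beta>0$ there is $T=T(\beta)\ge1$ such that, if $v\in\Se$ and $\sup_{t>0}J(tv)\le\beta$, then $|v|_2\ge1/T$ and $J(tv)\le-1$ for $t\ge T$. Every critical point of $J$ with $J(u)\le\beta$ satisfies $\|u\|_\e\le T$.
\end{lem}
\begin{proof}
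Let $d\nu=(1-w(\e x))dx$. Applying \eqref{low} to $tv$ with $\frac38t^2=\beta+1$ gives $\int|v|^qd\nu\ge c_0(\beta)>0$. Fix $\eta>0$ with $\eta^{q-2}/V_*\le c_0/2$. By H\"older's inequality, $c_0/2\le C\nu(\{|v|>\eta\})^{1-q/\2}$, so that $\nu(\{|v|>\eta\})\ge c_1(\beta)>0$. This bounds $|v|_2$ from below. Since $G\ge(1-w)F\ge0$, it also gives $J(tv)\le Ct^2-\frac14c_1F(\eta^2t^2)$, and $F(t)/t\to\infty$.

Finally, $r\mapsto J(\sqrt r\,u)$ is concave, so a nontrivial critical point maximizes $J$ on its ray. In particular $J(u)\ge0$, and the last claim follows.
\end{proof}

Under $(f_4)$ we follow the approach of Szulkin and Weth \cite{SW}, as in \cite{Amb}. Let
\[
\Psi_{\e,\lambda}(v)=\sup_{t>0}J_{\e,\lambda}(tv),\qquad \h^+=\Big\{v\in\h:\int(1-w(\e x))|v|^2>0\Big\}.
\]

\begin{lem}\label{nehari}
Assume $(f_4)$.
\begin{itemize}
\item[(i)] For $v\in\h^+$ the supremum is attained at a unique $t_v$, beyond which $J_{\e,\lambda}(tv)$ decreases. The map $v\mapsto t_v$ is continuous, $\|t_vv\|_\e\ge c>0$, and $\Psi_{\e,\lambda}\ge c$. Moreover $\Psi_{\e,\lambda}\in C^1(\h^+)$ and $\Psi_{\e,\lambda}'(v)=t_vJ_{\e,\lambda}'(t_vv)$.
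\item[(ii)] The restriction of $\Psi_{\e,\lambda}$ to $\Se^+=\Se\cap\h^+$ satisfies the hypotheses of \textup{(D2)}. If $v$ is one of its critical points, then $J'_{\e,\lambda}(t_vv)=0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The number $t_v$ solves $\|v\|_\e^2+2\lambda\W(v)=\int g(\e x,t^2|v|^2)|v|^2$. The right side is continuous in $(t,v)$ and increases strictly in $t$ from $0$ to $\infty$. This gives existence, uniqueness and continuity. The lower bounds follow from \eqref{g} and \eqref{low}. The difference $\Psi_{\e,\lambda}(v')-\Psi_{\e,\lambda}(v)$ lies between the values of $J_{\e,\lambda}(tv')-J_{\e,\lambda}(tv)$ at $t=t_v$ and at $t=t_{v'}$, which gives the derivative.

(ii) As a supremum of continuous functions, $\Psi_{\e,\lambda}$ is lower semicontinuous on $\Se$, and it is infinite outside $\Se^+$ by \eqref{low}. So its sublevel sets are complete. On each of them $c\le t_v\le T$ by Lemma \ref{ray}. Since $\Psi'_{\e,\lambda}(v)v=0$, the remaining claims follow from (i) and Lemma \ref{PS}.
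\end{proof}

\section{The limiting problem}

For $U\in\ho$ let $I_0(U)=\frac12\|U\|_0^2-\frac12\int F(|U|^2)$. For $y\in M$ put
\[
\Phi_{\e,y}U(x)=e^{\imath A(y)\cdot x}\,U(x-y/\e).
\]

\begin{lem}\label{trans}
Consider functions $U\in\ho$ supported in a fixed ball. Then $(y,U)\mapsto\Phi_{\e,y}U\in\h$ is continuous. As $\e\to0$, uniformly in $U$, $y\in M$ and $\lambda\in[0,1]$,
\[
\|\Phi_{\e,y}U\|_\e=(1+o(1))\|U\|_0,\qquad J_{\e,\lambda}(\Phi_{\e,y}U)=I_0(U)+o(1)\|U\|_0^2 .
\]
\end{lem}
\begin{proof}
By \eqref{phase}, $\|\cdot\|_\e\le C_\e\|\cdot\|_0$ on functions supported in a given ball, and continuity follows. Next,
\[
\big|D_\e\Phi_{\e,y}U(x+\tfrac y\e,x'+\tfrac y\e)\big|=\big|U(x)-e^{\imath(x-x')\cdot(A(y+\e\frac{x+x'}2)-A(y))}U(x')\big|.
\]
Apply \eqref{phase}, letting first $\e\to0$ and then $L\to\infty$. This gives $[\Phi_{\e,y}U]_\e=[U]+o(1)|U|_2$. On the support of $\Phi_{\e,y}U$ we have $V_\e\to V_0$ and $W(\e\,\cdot)\to0$ uniformly, and $w(\e\,\cdot)=0$ for small $\e$.
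\end{proof}

\begin{lem}\label{cube}
For every $d\in\mathbb N$ there is an odd continuous map $\gamma_0:[-1,1]^d\to\ho$, whose values are supported in a fixed ball, such that $I_0\circ\gamma_0\le-2$ on the boundary of the cube.
\end{lem}
\begin{proof}
As in \cite{BL}, let $U\in C_c^\infty(\R^N,[0,\sqrt{t_0}])$ equal $\sqrt{t_0}$ on $B_r$ and vanish outside $B_{r+1}$. By $(f_3)$, $b_0=\int(F(U^2)-V_0U^2)>0$ for large $r$. The path $U_t=U(\cdot/t)$, $U_0=0$, is continuous in $\ho$, and $2I_0(U_t)=t^{N-2s}[U]^2-t^Nb_0$. Let $C_*=\max_tI_0(U_t)$ and take $t_1$ with $I_0(U_{t_1})\le-dC_*-3$. Set $\gamma_0(\xi)=\sum_{i=1}^d\mathrm{sign}(\xi_i)\,U_{t_1|\xi_i|}(\cdot-z_i)$. If the points $z_i$ are far apart, the supports are disjoint and the cross terms in $[\gamma_0(\xi)]^2$ are $O(|z_i-z_j|^{-N-2s})$. So we can arrange that $I_0(\gamma_0(\xi))\le\sum_iI_0(U_{t_1|\xi_i|})+1$.
\end{proof}

In the rest of this section we assume $(f_4)$. Let $\Psi_0(U)=\sup_{t>0}I_0(tU)$ and $d_0=\inf_{U\neq0}\Psi_0(U)$. Lemmas \ref{ray} and \ref{nehari}(i) hold for $I_0$ on $\ho\setminus\{0\}$, with the same proofs and $w=0$. In particular $d_0>0$. Lemma \ref{trans} then gives
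\begin{equation}\label{up}
\Psi_{\e,\lambda}(\Phi_{\e,y}U)\to\Psi_0(U)\quad\text{as }\e\to0,
\end{equation}
uniformly in $y$, $\lambda$, and $U$ in a compact subset of $\ho\setminus\{0\}$ with supports in a fixed ball.

\begin{lem}\label{min}
If $\|U_n\|_0=1$ and $\Psi_0(U_n)\to d_0$, then a subsequence converges in $\ho$ after translations.
\end{lem}
\begin{proof}
By Ekeland's principle we may assume that $\Psi_0'(U_n)\to0$. Then $u_n=t_{U_n}U_n$ is a bounded Palais--Smale sequence of $I_0$, with $I_0'(u_n)u_n=0$ and hence $|u_n|_q\ge c>0$. By Lemma \ref{lions}, after translations $u_n\to u\ne0$ weakly and a.e., and $I_0'(u)=0$. The function $H(t)=tf(t)-F(t)$ is strictly increasing and $H(0)=0$. By Fatou's lemma,
\[
2d_0\le2I_0(u)=\int H(|u|^2)\le\lim\int H(|u_n|^2)=2d_0 .
\]
Thus $H(|u_n|^2)\to H(|u|^2)$ in $L^1$. Hence, for each $\eta>0$, the measure of $\{|u_n|>\eta\}\setminus B_r$ tends to $0$ as $r\to\infty$, uniformly in $n$. With the bounds in $L^2$ and $L^{\2}$, this gives $u_n\to u$ in $L^q$. By $(f_1)$ and $(f_2)$, $\|u_n\|_0^2=\int f(|u_n|^2)|u_n|^2\to\int f(|u|^2)|u|^2=\|u\|_0^2$.
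\end{proof}

The following lemma is the converse of \eqref{up}.

\begin{lem}\label{gauge}
There is $c>0$ with the following property. Let $\beta>0$, $\eta\in(0,1)$, and let $\e$ be small, depending on $\beta$ and $\eta$. On every compact symmetric set $B\subset\{v\in\Se:\Psi_{\e,0}(v)\le\beta\}$ there is an odd continuous map $\Pi:B\to\ho\setminus\{0\}$ such that $\|\Pi v\|_0\le2$, $|\Pi v|\le|v|$, $\Pi v$ vanishes outside $\{x:\dist(\e x,\Lambda)\le\eta,\ V_\e(x)\ge V_0\}$, and
\[
\Psi_0(\Pi v)+c\,\mathcal R(v)\le\Psi_{\e,0}(v)+\eta,\qquad
\mathcal R(v)=\int3\kappa\big(|v|^2-|\Pi v|^2\big)+(V_\e-V_0)|\Pi v|^2\,dx .
\]
\end{lem}
\begin{proof}
Let $T=T(\beta)$. We shall choose $\sigma>0$ small, then $L\ge\sqrt N$ large, and then $\e$ small.

\emph{Step 1: a cut-off.} For $v\in\Se$ let
\[
m_v(x)=\int_{\Lambda_\e}\min\Big\{1,\Big(2-\frac{|x-y|}L\Big)_+\Big\}|v(y)|^2dy,\qquad \theta_v=\frac\pi2\min\Big\{1,\Big(\frac{m_v}\sigma-1\Big)_+\Big\}.
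\]
The functions $\chi_v=\sin\theta_v$ and $\tilde\chi_v=\cos\theta_v$ have Lipschitz constants at most $C/(\sigma L)$. By \eqref{ims},
\begin{equation}\label{g1}
\|\chi_vv\|_\e^2+\|\tilde\chi_vv\|_\e^2\le1+C(\sigma L)^{-2s}.
\end{equation}
If a unit cube $Q$ meets $\{\chi_v<1\}$, then $\int_{Q\cap\Lambda_\e}|v|^2\le2\sigma$. Lemma \ref{lions} gives $\int_{\Lambda_\e\cap\{\chi_v<1\}}|v|^q\le C\sigma^\vartheta$. By \eqref{g} and $G\le F$, for $0\le t\le T$,
\begin{equation}\label{g2}
\int G(\e x,t^2|v|^2)\le\int F(t^2\chi_v^2|v|^2)+\kappa t^2|\tilde\chi_vv|_2^2+CT^q\sigma^\vartheta .
\end{equation}

\emph{Step 2: a gauge for one function.} The set $K_v=\{m_v\ge\sigma/2\}$ lies within distance $2L$ of $\Lambda_\e$, and $\int_{B_{2L}(x)}|v|^2\ge\sigma/2$ for $x\in K_v$. So a maximal $4L$-separated subset of $K_v$ has at most $C/\sigma$ points. Consider the union of the open balls of radius $5L$ centered at these points. Its components have diameter at most $CL/\sigma$. In each component $O$ choose a point $x_O$, and set $\varphi_v(x)=A(\e x_O)\cdot x$ on $O$. Set $\varphi_v=0$ elsewhere. If $y\in K_v$ and $|x-y|\le L$, then $x$ and $y$ lie in one of the balls, and
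\begin{equation}\label{g3}
|\varphi_v(x)-\varphi_v(y)-\Theta_\e(x,y)|\le\omega_\e|x-y|.
\end{equation}
Here $\omega_\e$ does not depend on $v$, and $\omega_\e\to0$ because $A$ is uniformly continuous near $\overline\Lambda$.

\emph{Step 3: a continuous choice.} The map $v\mapsto m_v\in L^\infty$ is even and continuous. Take $v_1,\dots,v_r\in B$ such that the functions $(\sigma/2-|m_v-m_{v_i}|_\infty)_+$ have no common zero in $B$. Normalize them to an even partition of unity $(\pi_i)$, and put
\[
\hat\varphi_v=\sum_i\pi_i(v)\varphi_{v_i},\qquad \Pi v=e^{-\imath\hat\varphi_v}\chi_vv .
\]
If $\pi_i(v)>0$ and $\chi_v(y)>0$, then $y\in K_{v_i}$. By convexity, $\hat\varphi_v$ satisfies \eqref{g3} whenever $\chi_v(y)>0$ and $|x-y|\le L$. So \eqref{phase} gives
\begin{equation}\label{g4}
[\Pi v]\le[\chi_vv]_\e+C(\omega_\e L^{1-s}+L^{-s}).
\end{equation}
We also get $|\Pi v(x)-\Pi v(y)|\le|D_\e v|+C_{\sigma,L}\min\{|x-y|,1\}|v(y)|$. If $v_j\to v$ in $B$, these majorants converge in $L^2(\mu)$, and $\Pi v_j\to\Pi v$ a.e. along a subsequence. By dominated convergence $\Pi$ is continuous. It is clearly odd. The claim on the support holds for small $\e$, since $V\ge V_0$ near $\overline\Lambda$.

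\emph{Step 4.} Choose the parameters so that the last term of \eqref{g2} is at most $\eta$ and, by \eqref{g1} and \eqref{g4},
\[
\|\Pi v\|_0^2+\kappa|\tilde\chi_vv|_2^2+\mathcal R(v)\le1+\eta/T^2 .
\]
Then $I_0(t\Pi v)+\frac12t^2\mathcal R(v)\le J_\e(tv)+\eta$ for $0\le t\le T$. At $t=T$ the right side is negative. Hence $\Pi v\neq0$, and $t\mapsto I_0(t\Pi v)$ attains its maximum at some $t_*<T$. Since $\|\Pi v\|_0\le2$, Lemma \ref{nehari}(i) bounds $t_*$ from below by a fixed positive constant. Taking $t=t_*$ ends the proof.
\end{proof}

\section{Multiplicity results for the penalized problem}

\subsection{Stationary critical points}\label{stat}
Here the hypotheses are those of Theorem \ref{thm1}. Write $\Lambda=\{\zeta<0\}$, where $\zeta\in C^1(\R^N)$ and $\nabla\zeta\ne0$ on $\partial\Lambda$. By $(V_3)$, for small $\eta_0>0$ the collar $\mathcal C=\{x\in\overline\Lambda:\zeta(x)\ge-2\eta_0\}$ is disjoint from $M$, $V$ is $C^1$ near $\mathcal C$, and $\nabla V\cdot\nabla\zeta>0$ on $\mathcal C$. We take for $w$ a smooth nondecreasing function of $\zeta$, equal to $0$ for $\zeta\le-\eta_0$ and to $1$ for $\zeta\ge0$. Then
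\begin{equation}\label{collar}
\nabla V\ne0\quad\text{and}\quad\nabla V\cdot\nabla w\ge0\quad\text{on }\mathcal C .
\end{equation}
Let $Z=\overline\Lambda$ in case (a) and $Z=\mathcal C$ in case (b). Fix $\psi\in C_c^\infty(\R^N)$ such that $\psi=1$ near $Z$ and $V$ is $C^1$ near $\supp\psi$. Let $\mathcal X_m$ be the finite-dimensional space of vector fields $\psi P$, where $P$ is polynomial of degree at most $2m-1$, with the norm $\|X\|=|X|_\infty+|DX|_\infty$. For $\|X\|<\frac12$ the map $\phi_X(x)=x+\e^{-1}X(\e x)$ is a diffeomorphism which preserves $\e^{-1}\supp\psi$. We put $u^X=u\circ\phi_X^{-1}$.

\begin{lem}\label{inner}
Fix $\e$ and $m$. On $\{\|X\|<\frac12\}\times\h$ the map $(X,u)\mapsto u^X\in\h$ is continuous, and the functions $\|u^X\|_\e^2$ and $\int G(\e x,|u^X|^2)$ are of class $C^1$. Their derivatives in $u$ are Lipschitz in $X$, uniformly for bounded $u$. Moreover, with $\mathbf e=\frac{x-y}{|x-y|}$, for $Y\in\mathcal X_m$ we have
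\begin{equation}\label{var}
\begin{split}
2\frac{d}{dt}\Big|_{t=0}J_\e^\tau(u^{tY})
={}&\iint|D_\e u|^2\Big(\dive Y(\e x)+\dive Y(\e y)-(N+2s)\,\mathbf e\cdot\frac{Y(\e x)-Y(\e y)}{\e|x-y|}\Big)d\mu\\
&+2\iint\dot\Theta_Y\,\Im z_u\,d\mu+\int\dive Y(\e x)\big(V_\e|u|^2-\tau G(\e x,|u|^2)\big)dx\\
&+\int Y(\e x)\cdot\big(|u|^2\nabla V(\e x)+\tau E(|u|^2)\nabla w(\e x)\big)dx,
\end{split}
\end{equation}
where $\dive Y(\e x)$ means $(\dive Y)(\e x)$, and
\[
\dot\Theta_Y=\frac{Y(\e x)-Y(\e y)}\e\cdot A\Big(\e\frac{x+y}2\Big)+(x-y)\cdot DA\Big(\e\frac{x+y}2\Big)\frac{Y(\e x)+Y(\e y)}2
\]
satisfies $|\dot\Theta_Y|\le C\|Y\||x-y|$.
\end{lem}
\begin{proof}
A change of variables gives $[u^X]_\e^2=\iint d_X^2\,k_X\,d\mu$, where $\Theta^X=\Theta_\e(\phi_X(x),\phi_X(y))$ and
\[
d_X=|u(x)-e^{\imath\Theta^X}u(y)|,\qquad k_X=\Big(\frac{|x-y|}{|\phi_X(x)-\phi_X(y)|}\Big)^{N+2s}\det D\phi_X(x)\det D\phi_X(y).
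\]
Both $k_X$ and $\partial_Xk_X$ are uniformly bounded. Let $\Sigma$ be the set of pairs $(x,y)$ with $\e x$ or $\e y$ in $\supp\psi$. Outside $\Sigma$ we have $\Theta^X=\Theta_\e$. On $\Sigma$, $(A_1)$ gives $|A(\e\frac{\phi_X(x)+\phi_X(y)}2)|\le C(1+\e|x-y|)$. Since $|Y(\e x)-Y(\e y)|\le2\|Y\|\min\{\e|x-y|,1\}$, we obtain $|\partial_X\Theta^X|\le C|x-y|1_\Sigma$. This includes the bound on $\dot\Theta_Y$.

The derivative of $d_X^2$ with respect to the phase is $2\Im(\overline{u(x)}e^{\imath\Theta^X}u(y))$. Hence, as in \eqref{cur},
\[
d_X\le\bar d:=|D_\e u|+C\min\{|x-y|,1\}|u(y)|,\qquad |\partial_Xd_X^2|\le C|x-y|\,1_\Sigma\,|u(x)|\min\{\bar d,|u(y)|\}.
\]
We have $\|\bar d\|_{L^2(\mu)}\le C\|u\|_\e$, and the last majorant has $\mu$-integral at most $C_\e\|u\|_\e^2$. For $|x-y|\le1$ this follows from the Cauchy--Schwarz inequality. For $|x-y|>1$ one of the variables ranges over a bounded set, and $|z|^{1-N-2s}\in L^2(\{|z|>1\})$ because $N\ge2$.

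So we may differentiate under the integral sign. The derivative $\partial_X[u^X]_\e^2$ is a quadratic form in $u$ which is bounded uniformly in $X$, and continuous in $X$ for fixed $u$. It is therefore jointly continuous. By polarization, the operator associated with $[u^X]_\e^2$ is Lipschitz in $X$ in the operator norm. This proves the assertions for $[u^X]_\e^2$.

The other terms are the integrals of $V(\e\phi_X)|u|^2\det D\phi_X$ and of $\big(F(|u|^2)-w(\e\phi_X)E(|u|^2)\big)\det D\phi_X$. Their coefficients change only on $\e^{-1}\supp\psi$, where they are $C^1$ functions of $X$ with values in $L^\infty$. Differentiation at $X=0$ gives \eqref{var}. Finally, $u^X$ is continuous in $(X,u)$ with values in $L^2$, and its norm in $\h$ is continuous. So it is continuous with values in $\h$.
\end{proof}

We call a critical point of $J_\e^\tau$ \emph{$m$-stationary} if \eqref{var} vanishes for all $Y\in\mathcal X_m$.

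\begin{prop}\label{exist}
For every $\alpha>0$ there are $\beta>\alpha$, $R_0\ge1$ and $\e_0>0$ with the following property. For all $\e<\e_0$, $R\ge R_0$ and $m\in\mathbb N$ there are $\tau\in[\frac12,1]$ and an $m$-stationary critical point $u\neq0$ of $J_\e^\tau$ with
\[
J_\e^\tau(u)\le\beta,\qquad\|u\|_\e^2\le\beta R .
\]
If moreover $\|u\|_\e^2\le R$, then $\tau=1$ and $J_\e(u)\ge\alpha$.
\end{prop}
\begin{proof}
\emph{Step 1: the minimax levels.} Take $n$ and $\Xi$ from Lemma \ref{odd}, let $D=[-1,1]^{2n+1}$, and take $\gamma_0:D\to\ho$ from Lemma \ref{cube}. Fix $y\in M$ and put $\gamma_\e=\Phi_{\e,y}\circ\gamma_0$. By Lemma \ref{trans} there are $\beta_0$, $R_0\geq1$ and $\e_0$ such that, for $\e<\e_0$,
\[
J_\e\circ\gamma_\e\le\beta_0\ \text{ and }\ \|\gamma_\e\|_\e^2\le R_0\ \text{ on }D,\qquad J_\e\circ\gamma_\e\le-1\ \text{ on }\partial D .
\]
Let $h$ be smooth, with $h=0$ on $[0,1]$, $0\le h'\le1$ and $h(t)\ge t-2$. For $\rho\in[0,1]$ define
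\[
\mathcal E_\rho(u)=J_\e(u)+\frac\rho2\,h\Big(\frac{\|u\|_\e^2}R\Big),\qquad c(\rho)=\inf_{\gamma\in\Gamma}\max_D\mathcal E_\rho\circ\gamma,
\]
where $\Gamma$ is the set of odd maps $\gamma\in C(D,\h)$ equal to $\gamma_\e$ on $\partial D$. The function $c$ is nondecreasing, and $c(1)\le\beta_0$.

Given $\gamma\in\Gamma$, the set $O=\{\xi\in\operatorname{int}D:\|\gamma(\xi)\|_\e^2<4\alpha\}$ is a bounded symmetric open neighborhood of $0$ in $\R^{2n+1}$. By the Borsuk--Ulam theorem, $\Xi(\gamma(\xi))=0$ for some $\xi\in\partial O$. Then $J_\e(\gamma(\xi))\ge\frac14\|\gamma(\xi)\|_\e^2\ge0$. So $\xi\notin\partial D$, and therefore $\|\gamma(\xi)\|_\e^2=4\alpha$. Thus $c(0)\ge\alpha$.

\emph{Step 2: a bound on the norm.} There is $\rho\in(0,1)$ at which $c'(\rho)$ exists and is smaller than $\beta_0$. Write $c=c(\rho)$. For small $\delta>0$ let $e=\beta_0\delta$, and choose $\gamma\in\Gamma$ with $\mathcal E_{\rho+\delta}\circ\gamma\le c+e$. If $u\in\gamma(D)$ and $\mathcal E_\rho(u)\ge c-e$, then $h(\|u\|_\e^2/R)\le4\beta_0$. Hence $\|u\|_\e^2\le\beta R$, where $\beta=4\beta_0+2$.

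\emph{Step 3: the augmented functional.} Let $\mathcal J(X,u)=\mathcal E_\rho(u^X)$ and $S=\{0\}\times\{\|u\|_\e^2\le\beta R\}$. Both are invariant under $(X,u)\mapsto(X,-u)$. Suppose that the gradient bound in (D1) holds, and let $(X(\xi),u(\xi))$ be the image of $(0,\gamma(\xi))$ under the resulting map. Then $\xi\mapsto u(\xi)^{X(\xi)}$ belongs to $\Gamma$, and by Step 2 we have $\mathcal E_\rho\le c-e$ on its image. This contradicts the definition of $c$.

Letting $\delta\to0$, we thus find $(X_j,u_j)$ with
\[
X_j\to0,\quad\limsup\|u_j\|_\e^2\le\beta R,\quad\mathcal J(X_j,u_j)\to c,\quad\mathcal J'(X_j,u_j)\to0 .
\]
By Lemma \ref{inner}, $\mathcal E_\rho'(u_j)\to0$. Along a subsequence, $1+\frac\rho Rh'(\|u_j\|_\e^2/R)$ converges to a number $1/\tau\in[1,1+\frac1R]$. Then $(u_j)$ is a bounded Palais--Smale sequence of $J_\e^\tau$, and by Lemma \ref{PS} we may assume that $u_j\to u$. Hence $\mathcal E_\rho(u)=c\ge\alpha$ and $\mathcal J'(0,u)=0$. By the chain rule, the latter says that $u$ is an $m$-stationary critical point of $J_\e^\tau$. Finally,
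\[
\tau^{-1}J_\e^\tau(u)=J_\e(u)+\tfrac12(\tau^{-1}-1)\|u\|_\e^2\le\beta_0+\tfrac12\beta\le\beta .
\]
If $\|u\|_\e^2\le R$, then $h$ and $h'$ vanish at $\|u\|_\e^2/R$, so $\tau=1$ and $J_\e(u)=c$.
\end{proof}

\subsection{Continuous potentials}
Now the hypotheses are those of Theorem \ref{thm2}. Critical points of $\Psi_{\e,\lambda}$ are understood on $\Se^+$.

\begin{lem}\label{conc}
Let $\e_n\to0$, $v_n\in\mathbb S_{\e_n}$ and $\limsup\Psi_{\e_n,0}(v_n)\le d_0$. Along a subsequence there are $z_n\in\R^N$ such that $|v_n|(\cdot+z_n)$ converges in $L^2$ to a nonzero function and $\e_nz_n$ converges to a point of $M$.
\end{lem}
\begin{proof}
Apply Lemma \ref{gauge} to $B=\{\pm v_n\}$, with $\eta=\eta_n\to0$ slowly, and let $U_n=|\Pi v_n|$. Since $d_0\le\Psi_0(U_n)\le\Psi_0(\Pi v_n)$, we get $\Psi_0(U_n)\to d_0$ and $\mathcal R(v_n)\to0$. In particular $|v_n|-U_n\to0$ in $L^2$, so $\|U_n\|_0$ stays away from $0$ by Lemma \ref{ray}. By Lemma \ref{min}, $U_n(\cdot+z_n)\to U\ne0$ along a subsequence. In view of the support of $U_n$, we may assume that $\e_nz_n\to y\in\overline\Lambda$. Fatou's lemma and $\mathcal R(v_n)\to0$ give $(V(y)-V_0)|U|_2^2=0$, that is, $y\in M$.
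\end{proof}

\begin{prop}\label{category}
Let $\delta,\eta>0$. For small $\e$, the function $\Psi_{\e,0}$ has at least $\cat_{M_\delta}(M)$ critical orbits $\{e^{\imath\theta}v\}$ with values at most $d_0+\eta$.
\end{prop}
\begin{proof}
We use the barycenter method of Benci and Cerami \cite{BC}. Let $\Upsilon:\R^N\to\R^N$ be bounded, continuous and equal to the identity on $\Lambda$, and let $\bary(v)=|v|_2^{-2}\int\Upsilon(\e x)|v|^2$. This map is constant on orbits. By Lemma \ref{conc}, after decreasing $\eta$ we have $\dist(\bary(v),M)<\delta/2$ whenever $\e$ is small and $\Psi_{\e,0}(v)<d_0+2\eta$.

For $c<d_0+2\eta$, let $n(c)$ be the least number of open sets covering $\{\Psi_{\e,0}<c\}$, on each of which $\bary$ is homotopic in $M_\delta$ to a constant. This function is nondecreasing and $n(0)=0$. Let $k_c$ be the number of critical orbits at level $c$. We may assume that $\sum_{c\le d_0+\eta}k_c$ is finite.

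For $c\le d_0+\eta$, apply (D2) with $\mathcal U$ the union of the $k_c$ sets $\{|\bary(\cdot)-\bary(v)|<\delta/2\}$, where $v$ is critical at level $c$. Pulling back coverings by the deformation gives $n(c+e)\le n(c-e)+k_c$. Consequently $n(d_0+\eta)\le\sum_{c\le d_0+\eta}k_c$.

Take $U\in C_c^\infty\setminus\{0\}$ with $\Psi_0(U)<d_0+\eta$. By \eqref{up}, for small $\e$ the map $y\mapsto\Phi_{\e,y}U/\|\Phi_{\e,y}U\|_\e$ sends $M$ into $\{\Psi_{\e,0}<d_0+\eta\}$. Its composition with $\bary$ is $y+O(\e)$, which is homotopic to the inclusion $M\subset M_\delta$. Pull back an optimal covering and shrink it to a closed covering of $M$. This gives $\cat_{M_\delta}(M)\le n(d_0+\eta)$.
\end{proof}

\begin{prop}\label{genus}
Let $k\in\mathbb N$. There are $\beta>0$, numbers $\omega_\e\to0$ and sets $Z_\e\subset[0,1]$ with $|Z_\e|\le\omega_\e$ such that, for small $\e$ and $\lambda\in[0,1]\setminus Z_\e$, the functional $J_{\e,\lambda}$ has $k$ critical points $u$ with pairwise different values in $(0,\beta]$ and with $\W(u)\le2\omega_\e$.
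\end{prop}
\begin{proof}
Let $c_j(\e,\lambda)=\inf_B\max_B\Psi_{\e,\lambda}$, where $B$ ranges over the compact symmetric subsets of $\Se^+$ with Krasnoselskii genus at least $j$. Define $c_j^\infty<\infty$ in the same way for $\Psi_0$ on $\ho\setminus\{0\}$. Odd continuous maps do not decrease the genus. So, multiplying by cut-off functions, we may restrict the definition of $c_j^\infty$ to sets of functions supported in a common ball. Then \eqref{up} and Lemma \ref{gauge} give
\[
\limsup_{\e\to0}c_j(\e,1)\le c_j^\infty\le\liminf_{\e\to0}c_j(\e,0).
\]
Since $c_j(\e,\cdot)$ is nondecreasing, it converges uniformly to $c_j^\infty$. If $\alpha$ and $n$ are as in Lemma \ref{odd} and $j>2n$, then $\Xi$ has a zero on every admissible $B$, and so $c_j(\e,0)\ge\alpha$. Thus $c_j^\infty\to\infty$.

Choose $k$ indices $j$ for which the values $c_j^\infty$ are different. Let $\omega_\e^2=\e+\sum_j(c_j(\e,1)-c_j(\e,0))$, the sum being over these indices. Let $Z_\e$ consist of $0$, $1$, and those $\lambda$ at which one of the $k$ derivatives $\partial_\lambda c_j$ fails to exist or exceeds $\omega_\e$. Then $\omega_\e\to0$, and $|Z_\e|\le\omega_\e$ by Chebyshev's inequality.

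Fix $\lambda\notin Z_\e$ and one of the values $c=c_j(\e,\lambda)$. Suppose that the open set $\mathcal U=\{v:\W(t_vv)>2\omega_\e\}$ contains all the critical points of $\Psi_{\e,\lambda}$ at level $c$, and take $e$ from (D2). For small $\delta>0$ there is an admissible $B$ with $\max_B\Psi_{\e,\lambda+\delta}<c+2\omega_\e\delta<c+e$. For $v\in B\cap\mathcal U$,
\[
\Psi_{\e,\lambda}(v)=J_{\e,\lambda+\delta}(t_vv)-\delta\,\W(t_vv)<c .
\]
Hence the deformation sends all of $B$ into $\{\Psi_{\e,\lambda}<c\}$, which is impossible. So there is a critical point $v\notin\mathcal U$ at level $c$, and we take $u=t_vv$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We first derive a pointwise bound. As in \cite[Section 6]{Amb}, it comes from an inequality of Kato type and a comparison argument.

\begin{lem}\label{peaks}
For every $b>0$ there are $C,r_0,\ell>0$ and $m_0\in\mathbb N$ with the following property. If $u\ne0$ is a critical point of a functional \eqref{J} and $\|u\|_\e\le b$, then there are $y_1,\dots,y_m\in\Lambda_\e$, with $1\le m\le m_0$, such that
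\begin{equation}\label{pk}
\int_{B_{r_0}(y_i)}|u|^2\ge\ell\ \text{ for all }i,\qquad|u(x)|\le C\sum_{i=1}^m(1+|x-y_i|)^{-N-2s}\ \text{ a.e.}
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal K$ be the kernel of $((-\Delta)^s+3\kappa)^{-1}$. By \cite[Section 3]{FQT}, $\mathcal K>0$, $\mathcal K(x)\le C|x|^{-N-2s}$ for $|x|\ge1$, and $\mathcal K\in L^r$ for $1\le r<\frac N{N-2s}$. Put $v=|u|$ and $h=(g(\e x,v^2)-\kappa)_+v\le Cv^{q-1}$. Then $z=\mathcal K*h\ge0$ is the solution in $H^s$ of $(-\Delta)^sz+3\kappa z=h$.

Let $\phi=(v-z)_+$ and $\varphi=\phi\,u/v$, with $\varphi=0$ where $v=0$. The map $(\xi,r)\mapsto(|\xi|-r)_+\xi/|\xi|$ on $\C\times[0,\infty)$ is $1$-Lipschitz in each variable and commutes with rotations of $\xi$. So $|D_\e\varphi|\le|D_\e u|+|z(x)-z(y)|$, and $\varphi\in\h$. Bounding the mixed terms by their moduli, we get
\[
\Re\big(D_\e u\,\overline{D_\e\varphi}\big)\ge(v(x)-v(y))(\phi(x)-\phi(y)).
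\]
Testing the equation of $u$ with $\varphi$ therefore gives
\[
\iint(v(x)-v(y))(\phi(x)-\phi(y))\,d\mu+3\kappa\int v\phi\le\int h\phi .
\]
Subtracting the equation of $z$ tested with $\phi$, we obtain $[\phi]^2+3\kappa|\phi|_2^2\le0$. Thus $v\le\mathcal K*h$.

Fix $\sigma$ with $\frac{q-2}{\2}<\sigma<\frac{2s}N$. By Young's inequality, a bound for $v$ in $L^p$, $p\ge\2$, gives a bound in $L^{\tilde p}$, where $1/\tilde p=(\frac{q-1}p-\sigma)_+$. Each step lowers $1/p$ by at least $\sigma-\frac{q-2}{\2}$, or brings it to $0$. After finitely many steps, $|v|_\infty\le C(b)$, and so $h\le Cv$.

Write $\mathcal K$ as the sum of a bounded function supported in a ball $B_{r_0}$ and a function with small $L^1$ norm. By \eqref{g}, at a.e. $x$ with $h(x)>0$ we have $x\in\Lambda_\e$ and
\[
a<v(x)\le C(\mathcal K*v)(x)\le\tfrac a2+C\|v\|_{L^2(B_{r_0}(x))}.
\]
So $h=0$ a.e. outside $S=\{x\in\Lambda_\e:\int_{B_{r_0}(x)}v^2\ge\ell\}$, for some $\ell=\ell(b)>0$. In particular $S\ne\emptyset$. A maximal $2r_0$-separated subset $\{y_i\}$ of $S$ has at most $b^2/(V_*\ell)$ points, and $h\le C\sum_i1_{B_{2r_0}(y_i)}$. Convolution with $\mathcal K$ gives \eqref{pk}.
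\end{proof}

\begin{remark}\label{true}
Suppose that $b$ is fixed and that the points $x_i=\e y_i$ stay at a distance bounded away from zero from $\{w>0\}$. Then $|u|\le C\e^{N+2s}\le a$ wherever $w(\e x)>0$, if $\e$ is small. So the penalization affects neither the equation nor the energy of $u$. If $\tau=1$, then $u(\cdot/\e)$ solves \eqref{P} with potential $V+\lambda W$ and satisfies \eqref{decay}.
\end{remark}

The next result locates the points $\e y_i$ for stationary critical points.

\begin{prop}\label{force}
In the setting of Subsection \ref{stat}, let $b>0$ and $m_0=m_0(b)$. Let $\e_n\to0$, and let $u_n\ne0$ be $m_0$-stationary critical points of $J_{\e_n}^{\tau_n}$ with $\|u_n\|_{\e_n}\le b$. Along a subsequence, the points $\e_ny_{n,i}$ given by Lemma \ref{peaks} converge to points of $\overline\Lambda\setminus\mathcal C$. In case \textup{(a)} these are critical points of $V$, and
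\begin{equation}\label{poh}
J_{\e_n}^{\tau_n}(u_n)-\frac sN[u_n]_{\e_n}^2\to0 .
\end{equation}
\end{prop}
\begin{proof}
We pass to subsequences freely and omit the index $n$. Let $p_1,\dots,p_r\in\overline\Lambda$, $r\le m_0$, be the distinct limits of the points $\e y_i$. By \eqref{pk}, $u$ is bounded in $L^1\cap L^\infty$. In particular $|G(\e x,|u|^2)|+E(|u|^2)\le C|u|^2$.

\emph{Step 1: concentration.} For small $\delta>0$ put $B_l=\e^{-1}B_\delta(p_l)$. We claim that the measures
\[
d\nu=\big(|D_\e u|^2+|x-y||\Im z_u|\big)d\mu\qquad\text{and}\qquad V_\e|u|^2dx
\]
have bounded mass, and that their mass outside $\bigcup_lB_l\times B_l$ and $\bigcup_lB_l$, respectively, tends to $0$.

By \eqref{cur},
\[
\nu(\{|x-y|>L\})\le CL^{-2s}|u|_2^2+CL^{1-N-2s}|u|_1^2,\qquad \nu(\{|x-y|\le L\})\le C_L\|u\|_\e^2 .
\]
This proves boundedness, and the first quantity is uniformly small for large $L$. Let $\chi(x)=\eta(\e x)$, where $\eta:\R^N\to[0,1]$ is Lipschitz, vanishes near each $p_l$, and equals $1$ outside $\bigcup_lB_{\delta/2}(p_l)$. Testing the equation with $\chi^2u$ and using \eqref{ims} and \eqref{pk}, we get
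\[
\|\chi u\|_\e^2\le C|\chi u|_2^2+C_\delta\e^{2s}\to0 .
\]
If $|x-y|\le L$ and $(x,y)\notin\bigcup_lB_l\times B_l$, then $\chi(x)=\chi(y)=1$ for large $n$. So these pairs have $\nu$-mass at most $C_L\|\chi u\|_\e^2\to0$. The claim follows.

We may therefore assume that the following limits exist, and they do not depend on $\delta$:
\begin{gather*}
S_l=\lim\Big(\iint_{B_l\times B_l}|D_\e u|^2\big(2\,\mathrm{Id}-(N+2s)\,\mathbf e\otimes\mathbf e\big)d\mu+\mathrm{Id}\int_{B_l}\big(V_\e|u|^2-\tau G(\e x,|u|^2)\big)dx\Big),\\
j_l=\lim\iint_{B_l\times B_l}(x-y)\,\Im z_u\,d\mu,\qquad a_l=\lim\int_{B_l}|u|^2\ge\ell,\qquad b_l=\lim\tau\int_{B_l}E(|u|^2)\ge0 .
\end{gather*}

\emph{Step 2: the currents $j_l$ vanish.} Let now $\eta\in C_c^\infty(\R^N,\R)$ and $\chi(x)=\e^{-1}\eta(\e x)$. Testing the equation with $\imath\chi u$ and using \eqref{cons}, we find $\iint(\chi(x)-\chi(y))\Im z_u\,d\mu=0$. The quotient $(\chi(x)-\chi(y))/|x-y|$ is bounded, and equals $\nabla\eta(p_l)\cdot\mathbf e+O(\delta)$ on $B_l\times B_l$. Letting $n\to\infty$ and then $\delta\to0$ gives $\sum_l\nabla\eta(p_l)\cdot j_l=0$. Since $\eta$ is arbitrary, every $j_l$ is zero.

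\emph{Step 3: the limit of \eqref{var}.} Let $Y\in\mathcal X_{m_0}$. The functions $\frac{Y(\e x)-Y(\e y)}{\e|x-y|}$ and $\frac{\dot\Theta_Y}{|x-y|}$ are uniformly bounded. On $B_l\times B_l$ they equal
\[
DY(p_l)\mathbf e\qquad\text{and}\qquad(DY(p_l)\mathbf e)\cdot A(p_l)+\mathbf e\cdot DA(p_l)Y(p_l),
\]
up to errors which tend to $0$ with $\delta$, uniformly in $n$. The last expression is linear in $\mathbf e$, so by Steps 1 and 2 the term of \eqref{var} containing $\dot\Theta_Y$ tends to $0$. Passing to the limit in the other terms in the same way, we obtain
\[
\sum_{l:\ p_l\in\supp\psi}\Big(\operatorname{tr}\big(S_l\,DY(p_l)\big)+Y(p_l)\cdot\big(a_l\nabla V(p_l)+b_l\nabla w(p_l)\big)\Big)=0 .
\]

\emph{Step 4: separating the points.} Let $p_l\in Z$. Take $Y(x)=\psi(x)P(x)\prod_{l'\ne l}|x-p_{l'}|^2$ with $P$ affine. Then $Y\in\mathcal X_{m_0}$, and $Y$ and $DY$ vanish at $p_{l'}$ for $l'\ne l$, while $Y(p_l)$ and $DY(p_l)$ can be prescribed arbitrarily. Hence
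\[
S_l=0,\qquad a_l\nabla V(p_l)+b_l\nabla w(p_l)=0 .
\]
By \eqref{collar}, the second equation cannot hold if $p_l\in\mathcal C$. As $\mathcal C\subset Z$, no $p_l$ lies in $\mathcal C$.

In case (a) all the $p_l$ lie in $Z$. Since $w=0$ near $p_l$, we get $\nabla V(p_l)=0$. Summing the traces of the $S_l$ and using Step 1, we find
\[
(N-2s)[u]_\e^2+N\int\big(V_\e|u|^2-\tau G(\e x,|u|^2)\big)dx\to0,
\]
which is \eqref{poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\alpha>0$, and take $\beta=\beta(\alpha)$ and $R_0$ from Proposition \ref{exist}. In case (b), let $b_0=T(\beta)$. In case (a), note that by \eqref{g} every critical point of $J_\e^\tau$ satisfies
\[
\|u\|_\e^2\le\kappa|u|_2^2+C|u|_{\2}^{\2}\le\tfrac14\|u\|_\e^2+C[u]_\e^{\2}.
\]
So there is $b_0=b_0(\beta)$ such that $[u]_\e^2\le\frac Ns\beta+1$ implies $\|u\|_\e\le b_0$ for such points.

Now put $R=\max\{R_0,b_0^2\}$, $b=\sqrt{\beta R}$ and $m=m_0(b)$. For small $\e$, let $u_\e$ and $\tau_\e$ be given by Proposition \ref{exist}. Proposition \ref{force} applies along every sequence $\e_n\to0$. Hence for all small $\e$ we have $\zeta(\e y_i)\le-\frac32\eta_0$ for every $i$, whereas $\{w>0\}\subset\{\zeta>-\eta_0\}$. We also have $\|u_\e\|_\e\le b_0$ for all small $\e$, by \eqref{poh} in case (a) and by Lemma \ref{ray} in case (b). Therefore $\|u_\e\|_\e^2\le R$, so that $\tau_\e=1$ and $\alpha\le J_\e(u_\e)\le\beta$.

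By Remark \ref{true}, $u_\e(\cdot/\e)$ solves \eqref{P}, satisfies \eqref{decay}, and has rescaled energy in $[\alpha,\beta(\alpha)]$. In case (a), Proposition \ref{force} also gives $\nabla V(\e y_i)\to0$. It remains to apply this with $\alpha_1=1$ and $\alpha_{j+1}=\beta(\alpha_j)+1$ for $j<k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Sard's theorem, $V|_{\Lambda\setminus M}$ has regular values $V_0+\eta$ with $\eta>0$ arbitrarily small. For such $\eta$, the set $\Lambda'=\{x\in\Lambda:V(x)<V_0+\eta\}$ has its closure in $\Lambda\cap M_\delta$. It satisfies $(V_2)$ and $(V_3)$ with the same $V_0$ and $M$. Apply Theorem \ref{thm1} to $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Apply Proposition \ref{category} with $\eta=\eta(\e)\to0$ slowly. We get at least $\cat_{M_\delta}(M)$ geometrically distinct critical points $u=t_vv$ of $J_\e$, with $J_\e(u)\le d_0+o(1)$. They are bounded by Lemma \ref{ray}, so \eqref{pk} holds.

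Along any sequence $\e_n\to0$, Lemma \ref{conc} provides a subsequence for which $|u|(\cdot+z_n)$ converges in $L^2$. By the lower bound in \eqref{pk}, all the $y_i$ then remain at a bounded distance from $z_n$. Consequently, as $\e\to0$, the distances $|y_i-y_1|$ stay bounded and $\dist(\e y_1,M)\to0$. Since $w=0$ near $M$, Remark \ref{true} shows that $u(\cdot/\e)$ solves \eqref{P}, and \eqref{decay} holds with the single point $x_1=\e y_1$. The last assertion follows from this estimate, because $|u|_\infty^2\ge\ell/|B_{r_0}|$.

(ii) The set $M'=\{x\in\overline\Lambda:W(x)=0\}$ is compact, and $M\subset M'\subset\Lambda$. Choose $w$ vanishing near $M'$. The critical points of Proposition \ref{genus} are bounded by Lemma \ref{ray}, and \eqref{pk} gives
\[
\ell\inf_{B_{\e r_0}(\e y_i)}W\le2\,\W(u)\le4\omega_\e .
\]
Hence $W(\e y_i)\to0$ and $\dist(\e y_i,M')\to0$, uniformly in $\lambda\notin Z_\e$. Remark \ref{true} completes the proof.
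\end{proof}

\end{document}
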